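# Sharp averaging and large deviations in every scaling regime for fully coupled slow–fast McKean–Vlasov diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Hu, Liu and Yang studied slow–fast McKean–Vlasov diffusions with super-linear kernels, noise intensity $\varepsilon$ and time-scale ratio $\delta$. They proved a mean-square averaging error $O(\varepsilon+\delta^{1/3})$, and a large deviation principle (LDP) when $\delta=o(\varepsilon)$. Under weaker assumptions we prove the optimal error $O(\varepsilon+\delta)$, using neither differentiability nor ellipticity. We also prove an LDP for every limit of $\delta/\varepsilon$ in $[0,\infty]$, allowing degenerate noise in both components. In both results the fast equation may depend on the slow state.

## 1. Introduction

On $[0,T]$, consider the system in $\mathbb R^n\times\mathbb R^m$

$$
\begin{aligned}
dX_t&=b(X_t,Y_t,\lambda_t)\,dt+\sigma_0(X_t,\lambda_t)\,dW^0_t+\sqrt\varepsilon\,\sigma(X_t,Y_t,\lambda_t)\,dW^1_t,\\
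dY_t&=\delta^{-1}f(X_t,Y_t,\lambda_t)\,dt+\delta^{-1/2}g(X_t,Y_t,\lambda_t)\,dW^2_t .
\end{aligned}\tag{1}
$$

Here $\lambda_t=(\mu_t,\nu_t)=(\mathrm{Law}\,X_t,\mathrm{Law}\,Y_t)$, $\varepsilon\in[0,1]$ and $\delta\in(0,1]$. The initial value $(\xi,\zeta)$ and the $d_i$-dimensional Brownian motions $W^i$ are independent.

### Previous results

Hong, Hu, Liu and Yang [1] treat (1) with $\sigma_0=0$ and with $f,g$ independent of $x$. Their averaging theorem gives $\mathbb E\sup_t|X_t-\bar X_t|^2\le C(\varepsilon+\delta^{1/3})$. They attribute the suboptimal exponent to the lack of smoothness. Their LDP requires $\delta=o(\varepsilon)$, deterministic initial data, and three further hypotheses:

- (H1) the fast drift is dissipative of order at least four;
- (H2) $g$ is bounded in $y$;
- (H3) $\sigma$ is uniformly elliptic, if it depends on $y$.

For mean-field systems, the optimal mean-square order $\delta$ is known for smooth coefficients [3, 4, 5]. For Lipschitz coefficients, [3] obtains $\delta^{2/3}$. Hou, Li and Xie [6] identified the averaged equation in the fully coupled case and obtained sharp rates for irregular coefficients, assuming that both noises are non-degenerate. Aleksian and Ottobre [7] identify the same limit for additive noise. Without law dependence, the optimal order is known for additive noise [9] and for degenerate noise with smooth coefficients [8].

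The mean-field LDP of [2] also requires $\delta=o(\varepsilon)$ and a fast equation independent of the slow state. That paper raises the fully coupled case as a problem. Without law dependence, the regime $\delta\asymp\varepsilon$ is treated for elliptic fast diffusions in [10, 11], and for degenerate slow noise with a finite-state fast process in [12].

### What is new

1. Theorem 1 replaces $\delta^{1/3}$ by the optimal $\delta$, under assumptions weaker than those of [1]. It allows full coupling and slow noise of order one. The rate becomes $\varepsilon+\delta^2$ when $\sigma_0=0$ and $b$ sees the fast process only through its law, as in the consensus-based model of [1].
2. For $\delta=o(\varepsilon)$, Theorem 2 removes (H3), needs only one of (H1) and (H2), and allows full coupling.
3. Theorem 2 also covers $\delta\asymp\varepsilon$ and $\varepsilon=o(\delta)$. The slow noise may degenerate arbitrarily. The fast noise may degenerate in directions that do not depend on $y$.

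Section 7 shows that the rates are optimal and that none of the additional hypotheses of Theorem 2 can simply be deleted. Like [1], we assume that the fast dynamics is contractive, so our results do not contain the elliptic results of [6, 10, 11].

We use the viable pairs of [10] and Gordin's martingale approximation. Driving the fast equation by the averaged path is, as I recall, also the approach of [9]. The main new step is the LDP lower bound in Section 6.3. There we paste together independent stationary controlled processes and make the true system track them.

## 2. Assumptions and results

Write $M_r$ for the $r$-th absolute moment and $\mathcal W=\mathcal W_2$ for the Wasserstein distance. For $\lambda=(\mu,\nu)$, put

$$M_r(\lambda)=M_r(\mu)+M_r(\nu),\qquad \mathcal W(\lambda,\lambda')^2=\mathcal W(\mu,\mu')^2+\mathcal W(\nu,\nu')^2 .$$

Fix $\kappa,q\ge2$, $\alpha\in[0,1]$ and $\gamma\in[0,1)$. The coefficients are defined for $M_\kappa(\lambda)<\infty$ and are jointly continuous, with the $\mathcal W_\kappa$ topology on measures.

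Let $\Delta$ denote the difference between values at $(x,y,\lambda)$ and $(x',y',\lambda')$. Put $\rho=1+|x|^\kappa+|x'|^\kappa+|y|^\kappa+|y'|^\kappa$. Let $L$ be an arbitrary increasing function of $M_\kappa(\lambda)+M_\kappa(\lambda')$. We assume, with $K_0>0$, $K_1>K_2\ge0$ and $K_3>K_4\ge0$:

**(A1)** $\;|\Delta b|^2+\|\Delta\sigma_0\|^2+\|\Delta\sigma\|^2\le L\big(|\Delta x|^2+|\Delta y|^2+\rho\,\mathcal W(\lambda,\lambda')^2\big)$.

**(A2)** $\;2\langle\Delta f,\Delta y\rangle+\|\Delta g\|^2\le-K_1|\Delta y|^2+K_2\mathcal W(\nu,\nu')^2+L\big(|\Delta x|^2+\rho\,\mathcal W(\mu,\mu')^2\big)$.

**(A3)**
$$\begin{aligned}2\langle f,y\rangle+\|g\|^2&\le-K_0|y|^q-K_3|y|^2+K_4M_2(\nu)+C(1+|x|^2+M_2(\mu)),\\ \langle b,x\rangle&\le C(1+|x|^2+|y|^q+M_2(\lambda)).\end{aligned}$$

**(A4)**
$$\begin{aligned}|b|^2+|f|^2&\le C(1+|x|^\kappa+|y|^\kappa+M_\kappa(\lambda)),\\ \|\sigma_0\|^2+\|\sigma\|^2&\le C(1+|x|^2+|y|^{2\alpha}+M_2(\lambda)),\\ \|g\|^2&\le C(1+|x|^2+|y|^{2\gamma}+M_2(\lambda)).\end{aligned}$$

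Throughout, $\xi,\zeta\in L^p$ for some $p>\kappa$. Constants do not depend on $\varepsilon,\delta$ unless indicated.

The standing assumptions of [1], where continuity is tacit, are a special case with $\alpha=1$. If the constant $K_0$ of [1] is zero, take $q=2$ and split the quadratic term.

Let $\pi^{x,\lambda}$ be the invariant law of the ordinary SDE

$$dZ=f(x,Z,\lambda)\,ds+g(x,Z,\lambda)\,dB.\tag{2}$$

Let $\nu^\mu$ be the solution of $\nu=\int\pi^{x,(\mu,\nu)}\mu(dx)$, and put $\lambda^\mu=(\mu,\nu^\mu)$. These objects are constructed in Section 3. As in [6, 7], the averaged equation is

$$d\bar X_t=\bar b(\bar X_t,\bar\mu_t)\,dt+\sigma_0(\bar X_t,\bar\lambda_t)\,dW^0_t,\qquad \bar b(x,\mu)=\int b(x,y,\lambda^\mu)\,\pi^{x,\lambda^\mu}(dy),$$

with $\bar X_0=\xi$, $\bar\mu_t=\mathrm{Law}\,\bar X_t$ and $\bar\lambda_t=(\bar\mu_t,\bar\nu_t)=\lambda^{\bar\mu_t}$. In the setting of [1] this is the averaged equation of that paper.

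**Theorem 1.** Under (A1)–(A4), with $c=(K_1-K_2)/2$,

$$\mathbb E\sup_{t\le T}|X_t-\bar X_t|^2\le C(\varepsilon+\delta),\qquad \mathcal W(\lambda_t,\bar\lambda_t)^2\le C(\varepsilon+\delta+e^{-ct/\delta}).$$

If $\sigma_0=0$ and $b$ does not depend on $y$, both bounds hold with $\varepsilon+\delta^2$ in place of $\varepsilon+\delta$.

For large deviations take $\sigma_0=0$, and a sequence of parameters with

$$\eta:=\varepsilon+\delta\to0,\qquad \theta_\eta:=\delta/\eta\to\theta\in[0,1].$$

The regime of [1] is $\theta=0$. Let $\lambda^\eta$ be the flow of laws of (1). Let $(X^\eta,Y^\eta)$ solve (1) with this flow held fixed, from a deterministic point $(x_0,y_0)$. If $(\xi,\zeta)=(x_0,y_0)$, this is the solution of (1) itself. In general it is a tagged particle in the population.

Consider paths $\varphi\in C([0,T];\mathbb R^n)$ and measures $P(ds\,dy\,dh)$ on $[0,T]\times\mathbb R^m\times\mathbb R^{d_1+d_2}$ with Lebesgue time marginal. Write $h=(u,v)$. For a flow $\lambda$ and $\psi\in C_c^2(\mathbb R^m)$, define

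$$
\begin{aligned}
\Phi_t(\varphi,P;\theta,\lambda)&=\varphi_t-x_0-\int_{s\le t}\big(b+\sqrt{1-\theta}\,\sigma u\big)\,dP,\\
\Psi^\psi_t(\varphi,P;\theta,\lambda)&=\int_{s\le t}\Big(\langle f+\sqrt\theta\,gv,\nabla\psi(y)\rangle+\tfrac12\operatorname{tr}\big(gg^*\nabla^2\psi(y)\big)\Big)dP,
\end{aligned}
$$

with coefficients evaluated at $(\varphi_s,y,\lambda_s)$. Call $(\varphi,P)$ *viable* if $\int(|y|^2+|h|^2)\,dP<\infty$ and all $\Phi_t,\Psi_t^\psi$ vanish at $(\varphi,P;\theta,\bar\lambda)$. Set

$$I_\theta(\varphi)=\inf\Big\{\tfrac12\int|h|^2dP:\ (\varphi,P)\text{ viable}\Big\},\qquad\inf\emptyset=\infty .$$

For $\theta>0$ we use the following condition.

**(R)** $g(x,y,\lambda)=G(x,\lambda)A(x,y,\lambda)$. The matrix $A$ is bounded and continuous, with $AA^*\ge c_0I$ for some $c_0>0$. The matrix $G$ is Lipschitz for $|\cdot|+\mathcal W$ on sets where $|x|+M_\kappa(\lambda)$ is bounded.

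There is no rank condition on $G$. Thus (R) holds for every $g$ independent of $y$: take $A=I$ and use (A2). It also holds for every bounded uniformly elliptic $g$: take $G=I$.

**Theorem 2.** Assume (A1)–(A4), $\sigma_0=0$ and $q\ge2+2\gamma$. If $\theta>0$, assume also $q>2\alpha$ and (R). Then $X^\eta$ satisfies the LDP in $C([0,T];\mathbb R^n)$ with speed $1/\eta$ and good rate function $I_\theta$.

For $\theta=0$, put

$$\beta_t=\dot\varphi_t-\int b(\varphi_t,y,\bar\lambda_t)\,\pi^{\varphi_t,\bar\lambda_t}(dy),\qquad Q_t=\int\sigma\sigma^*(\varphi_t,y,\bar\lambda_t)\,\pi^{\varphi_t,\bar\lambda_t}(dy).$$

Then, with $Q^+$ the pseudo-inverse,

$$I_0(\varphi)=\frac12\int_0^T\langle\beta_t,Q_t^+\beta_t\rangle\,dt\tag{3}$$

if $\varphi$ is absolutely continuous, $\varphi_0=x_0$ and $\beta_t\in\operatorname{Ran}Q_t$ for a.e. $t$. Otherwise $I_0(\varphi)=\infty$.

Each of (H1), which gives $q\ge4$, and (H2), which gives $\gamma=0$, implies $q\ge2+2\gamma$ on its own.

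## 3. Preliminaries

We use Krylov's theorem [13, Theorem 3.1.1]. An SDE with progressively measurable coefficients, continuous in the state, has a unique strong solution under local monotonicity and weak coercivity. The constants, and the local bounds on the drift and squared diffusion, may be random if they are a.s. integrable in time.

The symbol $\mathcal M$ denotes continuous local martingales. They are removed by localization when we take expectations.

We also use a form of Gronwall's lemma. Suppose that $U,H,k,\mathcal E\ge0$ and that

$$dU+H\,dt\le(kU+\mathcal E)\,dt+d\mathcal M$$

up to a stopping time $S$, where $\int_0^Sk\,dt\le K$ for a constant $K$. Multiplying by $\exp(-\int_0^tk)$ and stopping gives, for every $r>0$,

$$\max\Big\{r\,\mathbb P\big(\sup_{t\le S}U_t\ge r\big),\ \mathbb E\int_0^SH\,dt\Big\}\le e^K\,\mathbb E\Big[U_0+\int_0^S\mathcal E\,dt\Big].\tag{4}$$

**Moments and well-posedness.** Let $\mathcal L_{x,\lambda}$ be the generator of (2). Since $\gamma<1$, (A3), (A4) and Young's inequality give, for $r\ge2$,

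$$\mathcal L_{x,\lambda}|y|^r\le-c_r|y|^r+C_r\big(1+|x|^r+M_2(\lambda)^{r/2}\big).\tag{5}$$

Let $V=1+|x|^2+a\delta|y|^2$, with $a$ so large that $-aK_0|y|^q$ absorbs the $|y|^q$ term in $2\langle b,x\rangle$. For a given flow $\lambda_t$, the drift of $V^{p/2}$ along (1) is at most

$$C\big(V^{p/2}+|y|^p+M_2(\lambda_t)^{p/2}\big).\tag{6}$$

Fix $\delta$ and iterate on the flow of laws, solving each step by Krylov's theorem. By (6), the iteration preserves a bound $\mathbb EV_t^{p/2}\le e^{C_\delta t}\mathbb EV_0^{p/2}$. By (A1) and (A2), the mean-square distances between successive iterates satisfy $a_{k+1}(t)\le C_\delta\int_0^ta_k(s)\,ds$. Hence (1) has a unique solution with bounded $p$-th moments.

The bounds are uniform in the parameters. Indeed, (A3) and $K_3>K_4$ give $\mathbb E|Y_t|^2\le C(1+\sup_{s\le t}\mathbb E|X_s|^2)$. Then (5) gives the same inequality for $p$-th moments. Inserting this in (6) and applying Gronwall's lemma yields

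$$\sup_{t\le T}M_p(\lambda_t)\le C.\tag{7}$$

**Equilibria.** By (A2), two solutions of (2) with the same noise contract in mean square at rate $K_1$. Together with (5), this gives a unique invariant law $\pi=\pi^{x,\lambda}$. Stationarity, (5) and (A3) give

$$
\begin{aligned}
M_r(\pi)&\le C_r\big(1+|x|^r+M_2(\lambda)^{r/2}\big),\\
K_0M_q(\pi)+K_3M_2(\pi)&\le K_4M_2(\nu)+C\big(1+|x|^2+M_2(\mu)\big).
\end{aligned}\tag{8}
$$

Couple two stationary solutions with different parameters by the same noise, and let time tend to infinity. On sets of bounded $\kappa$-th moments, (A2) gives

$$K_1\mathcal W(\pi^{x,\lambda},\pi^{x',\lambda'})^2\le K_2\mathcal W(\nu,\nu')^2+C|\Delta x|^2+C(1+|x|^\kappa+|x'|^\kappa)\mathcal W(\mu,\mu')^2.\tag{9}$$

By convexity of $\mathcal W^2$, the map $\nu\mapsto\int\pi^{x,(\mu,\nu)}\mu(dx)$ is a contraction with ratio $\sqrt{K_2/K_1}$. By (8), its iterates from the Dirac mass at $0$ satisfy $M_r\le C_r(1+M_r(\mu))$, first for $r=2$ and then for all $r\geq2$. So there is a unique fixed point $\nu^\mu$ with finite $\kappa$-th moment, and it obeys these bounds.

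Integrating (9) against an optimal coupling of $\mu,\mu'$ gives $\mathcal W(\nu^\mu,\nu^{\mu'})\le C\mathcal W(\mu,\mu')$ on sets of bounded $\kappa$-th moments. Consequently $\bar b(x,\mu)$ and $\sigma_0(x,\lambda^\mu)$ satisfy the conditions on $b,\sigma_0$ in (A1), (A3) and (A4), with $y,\nu$ omitted. The same iteration constructs $\bar X$, and

$$\sup_tM_p(\bar\lambda_t)\le C,\qquad \mathbb E|\bar X_t-\bar X_s|^2+\mathcal W(\bar\lambda_t,\bar\lambda_s)^2\le C|t-s|^j.\tag{10}$$

Here $j=1$ in general and $j=2$ if $\sigma_0=0$.

From now on all measure arguments have bounded $p$-th moments. Thus $L$ is a constant, and $\mathcal W$-convergence implies $\mathcal W_\kappa$-convergence.

## 4. Proof of Theorem 1

Let $\tilde Y$ solve the fast equation driven by the averaged quantities:

$$d\tilde Y_t=\delta^{-1}f(\bar X_t,\tilde Y_t,\bar\lambda_t)\,dt+\delta^{-1/2}g(\bar X_t,\tilde Y_t,\bar\lambda_t)\,dW^2_t,\qquad\tilde Y_0=\zeta .$$

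By (5), $\sup_t\mathbb E|\tilde Y_t|^p\le C$. Itô's formula for $\delta|\tilde Y|^2$, (A3) and the Burkholder–Davis–Gundy inequality then give

$$\delta\,\mathbb E\sup_t|\tilde Y_t|^2\le C.\tag{11}$$

Let $\mathcal G$ be generated by $(\xi,\zeta,W^0)$, and let $\mathcal G_t$ be generated by $\mathcal G$ and $W^2|_{[0,t]}$. The whole path $\bar X$ is $\mathcal G$-measurable, and $W^2$ is independent of $\mathcal G$. Given $\mathcal G$, the process $\tilde Y$ is therefore Markov.

**Step 1: the conditional law.** We claim that

$$m_t:=\mathbb E\,\mathcal W\big(\mathrm{Law}(\tilde Y_t\mid\mathcal G),\pi^{\bar X_t,\bar\lambda_t}\big)^2\le C(e^{-K_1t/\delta}+\delta^j).\tag{12}$$

Fix $t$. Let $(Z_s)_{s\le t}$ solve the fast equation with noise $W^2$ and constant parameters $(\bar X_t,\bar\lambda_t)$. Given $\mathcal G$, draw $Z_0$ from $\pi^{\bar X_t,\bar\lambda_t}$ independently of $W^2$. Every $Z_s$ then has this conditional law. By (A2), (8) and (10),

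$$\delta\frac d{ds}\mathbb E|\tilde Y_s-Z_s|^2\le-K_1\mathbb E|\tilde Y_s-Z_s|^2+C(t-s)^j .$$

Integrating up to $s=t$ proves (12).

**Step 2: fluctuations.** Put $\tilde b_t=b(\bar X_t,\tilde Y_t,\bar\lambda_t)$ and $\Gamma_t=\tilde b_t-\mathbb E[\tilde b_t\mid\mathcal G]$. Let $s\ge t$. By (A1) and contraction, given $\mathcal G$, the variable $\mathbb E[\tilde b_s\mid\mathcal G_t]$ is a function of $\tilde Y_t$ with Lipschitz constant $Ce^{-K_1(s-t)/(2\delta)}$. Hence

$$N_t:=\int_t^T\mathbb E[\Gamma_s\mid\mathcal G_t]\,ds\quad\text{satisfies}\quad|N_t|\le C\delta\big(|\tilde Y_t|+\mathbb E[\,|\tilde Y_t|\mid\mathcal G]\big).$$

The process $\int_0^t\Gamma_s\,ds+N_t$ is a $\mathcal G_t$-martingale. Its terminal second moment is

$$\mathbb E\Big|\int_0^T\Gamma_t\,dt\Big|^2=2\int_0^T\mathbb E\langle\Gamma_t,N_t\rangle\,dt\le C\delta .$$

Doob's inequality and (11) give

$$\mathbb E\sup_t\Big|\int_0^t\Gamma_s\,ds\Big|^2\le C\delta.\tag{13}$$

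**Step 3: the fast components.** Put $D_t=\mathbb E\sup_{s\le t}|X_s-\bar X_s|^2$, which is finite by (A4), (7) and (10). Put $e_t=\mathbb E|Y_t-\tilde Y_t|^2$.

Since $\bar\nu_t=\mathbb E\,\pi^{\bar X_t,\bar\lambda_t}$, convexity gives $\mathcal W(\nu_t,\bar\nu_t)\le\sqrt{e_t}+\sqrt{m_t}$. Also $\mathcal W(\mu_t,\bar\mu_t)^2\le D_t$. By (A2),

$$\delta e_t'\le-K_1e_t+K_2(\sqrt{e_t}+\sqrt{m_t})^2+CD_t\le-ce_t+C(m_t+D_t).$$

As $e_0=0$ and $D$ is nondecreasing, (12) yields

$$e_t+m_t+\mathcal W(\lambda_t,\bar\lambda_t)^2\le CH_t,\qquad H_t:=D_t+e^{-ct/\delta}+\delta^j.\tag{14}$$

**Step 4: conclusion.** The drift of $X-\bar X$ is

$$\big(b(X_t,Y_t,\lambda_t)-\tilde b_t\big)+\big(\mathbb E[\tilde b_t\mid\mathcal G]-\bar b(\bar X_t,\bar\mu_t)\big)+\Gamma_t .$$

By (A1) and (14), the first two terms have second moments at most $CH_t$. So does the difference of the $\sigma_0$ coefficients. Minkowski's inequality, Doob's inequality and (13) give

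$$D_t\le C\Big(\int_0^t\sqrt{H_s}\,ds\Big)^2+C\delta+C\int_0^tH_s\,ds+C\varepsilon .$$

The first term is at most $C\int_0^tD_s\,ds+C\delta^j$, and the third is at most $C\int_0^tD_s\,ds+C\delta$. Gronwall's lemma gives $D_T\le C(\varepsilon+\delta)$.

If $\sigma_0=0$ and $b$ is independent of $y$, then $\Gamma=0$, the second and third terms are absent, and $j=2$. Thus $D_T\le C(\varepsilon+\delta^2)$. The bounds on the laws follow from (14). ∎

## 5. Viable pairs

Assume from now on the hypotheses of Theorem 2. Since $q\ge2+2\gamma$, (A3), (A4) and Young's inequality give

$$\Xi:=2\langle f,y\rangle+\|g\|^2+2|y|\,\|g\|\,|v|\le-\tfrac{K_0}2|y|^q+C(1+|x|^2)(1+|v|^2),\tag{15}$$

$$2\langle b,x\rangle+\|\sigma\|^2+2|x|\,\|\sigma\|\,|u|\le C|y|^q+C(1+|x|^2)(1+|u|^2).\tag{16}$$

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

We use the stationary case of the superposition principle of [15]. Let $\Pi$ be a probability measure on Euclidean space. Let $B$ and $\Sigma$ be Borel, with $B$ and $\Sigma\Sigma^*$ locally $\Pi$-integrable. Suppose that

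$$\int\frac{\|\Sigma\|^2+|\langle B,z\rangle|}{1+|z|^2}\,d\Pi<\infty,\qquad \int\Big(\langle B,\nabla\psi\rangle+\tfrac12\operatorname{tr}(\Sigma\Sigma^*\nabla^2\psi)\Big)d\Pi=0\quad(\psi\in C_c^\infty).$$

Then, on every finite time interval, $dZ=B(Z)\,ds+\Sigma(Z)\,dW$ has a weak solution with all one-time marginals equal to $\Pi$.

**Lemma 3.** Let $(\varphi,P)$ be viable, with $\frac12\int|h|^2dP\le J$. Write $P=dt\,P_t$. Let $\pi_t$ be the $y$-marginal of $P_t$, and let $h(t,y)=(u(t,y),v(t,y))$ be the conditional mean of $h$.

(i) $\|\varphi\|_\infty+\int|y|^qdP\le C_J$.

(ii) For each interval $\mathcal I\subset[0,T]$ of positive length, the equation

$$dZ=\big[f(\varphi_\tau,Z,\bar\lambda_\tau)+\sqrt\theta\,g(\varphi_\tau,Z,\bar\lambda_\tau)\,v(\tau,Z)\big]ds+g(\varphi_\tau,Z,\bar\lambda_\tau)\,dW$$

has, on any finite time interval, a weak solution with the following properties. The random variable $\tau$ is measurable at time $0$, and each $(\tau,Z_s)$ has law $|\mathcal I|^{-1}\mathbf 1_{\mathcal I}(t)\,dt\,\pi_t(dy)$.

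(iii) If $\theta=0$, then $\pi_t=\pi^{\varphi_t,\bar\lambda_t}$ for a.e. $t$.

*Proof.* By separability, for a.e. $t$ the integrand of $\Psi^\psi$ has zero $P_t$-integral for all $\psi\in C_c^2$. Take $\psi(y)=\int_0^{|y|^2}\chi(r/R)\,dr$, which is compactly supported up to an additive constant. Since $\chi'\le0$, we obtain $\int\chi(|y|^2/R)\,\Xi\,dP_t\ge0$.

By (15), $\Xi$ is bounded above by an integrable function. Letting $R\to\infty$ by monotone convergence shows that $\Xi$ is integrable and $\int\Xi\,dP_t\ge0$. Using (15) again,

$$\int(|y|^q+|\Xi|)\,dP_t\le C(1+|\varphi_t|^2)\Big(1+\int|h|^2dP_t\Big).$$

By (16), $\frac d{dt}|\varphi_t|^2$ obeys the same upper bound. Gronwall's lemma gives (i).

It follows that $\|g\|^2$, $|y|\|g\||v|$ and $\Xi$ are $P$-integrable, and hence so is $\langle f,y\rangle$. Apply the superposition principle in the variable $z=(t,y)$, with zero drift and diffusion in the $t$ direction. Its stationarity hypothesis follows by testing with $\psi(t,\cdot)$ and integrating over $t\in\mathcal I$. This proves (ii).

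If $\theta=0$, apply the principle for fixed $t$. It produces a solution of (2) with constant marginal $\pi_t$. Uniqueness for (2) and of its invariant law gives (iii). ∎

**Lemma 4.** Let $\theta_k\to\theta$. Let $\lambda^k$ be deterministic flows with uniformly bounded $p$-th moments, such that $\lambda^k_t\to\bar\lambda_t$ for each $t>0$. Let $(\varphi^k,P^k)$ be random pairs with Lebesgue time marginals. Assume:

(a) $\|\varphi^k\|_\infty+\int(|y|^2+|h|^2)\,dP^k$ is bounded in probability;

(b) $\int_{|y|>R}|y|^{2\alpha}dP^k\to0$ in probability, as $k\to\infty$ and then $R\to\infty$;

(c) at $(\varphi^k,P^k;\theta_k,\lambda^k)$, both $\sup_t|\Phi_t|$ and each $\Psi^\psi_t$ tend to $0$ in probability.

Then the pairs are tight, and every limit in law is a.s. viable.

*Proof.* Tightness of $P^k$ follows from (a). On the event that the quantity in (a) is at most $N$, the integrands in $\Phi$ and $\Psi^\psi$ are bounded by

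$$C_N\big(1+|y|+(1+|y|^\alpha)|h|\big).$$

Here we used that $b$ is Lipschitz in $y$. For $R\ge1$, multiply the integrands by a continuous compactly supported cutoff equal to $1$ on $\{|y|\le R,\ |h|\le R^2\}$. By Cauchy–Schwarz, the integrals change, uniformly in $t$, by at most

$$C_N\Big[R^{-1}+\Big(\int_{|y|>R}|y|^{2\alpha}dP^k\Big)^{1/2}\Big].\tag{17}$$

The truncated integrals are $C_{N,R}$-Lipschitz in $t$. With (b) and (c), this gives tightness of $\varphi^k$.

By Skorokhod's theorem, suppose that a subsequence converges a.s. to $(\varphi,P)$. The limit has Lebesgue time marginal. By (a) and lower semicontinuity, $\int(|y|^2+|h|^2)\,dP<\infty$ a.s.

For each $s>0$ the truncated integrands converge uniformly in $(y,h)$, with a bound independent of $s$. Their limit is bounded and continuous. Since all time marginals are Lebesgue, the truncated functionals converge to their values at $(\varphi,P;\theta,\bar\lambda)$.

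Now let $R\to\infty$, using (17) along the sequence and dominated convergence in the limit. We obtain $\Phi_t=\Psi_t^\psi=0$ a.s. for each $t,\psi$. Countable dense families of $t$ and $\psi$ finish the proof. ∎

## 6. Proof of Theorem 2

### 6.1 The rate function

Suppose $I_\theta(\varphi^k)\le J$, and choose viable $P^k$ of cost at most $J+1/k$. Lemma 3(i) gives (a), and also (b) when $q>2\alpha$. When $\theta=0$, (b) follows from Lemma 3(iii) and (8). By Lemma 4, a subsequence converges to a viable pair. Its cost is at most $J$ by lower semicontinuity. So the level sets of $I_\theta$ are compact.

For $\theta=0$, viability and Lemma 3(iii) give $\beta_t=\int\sigma u\,dP_t$. For all $z\in\mathbb R^n$,

$$\langle z,\beta_t\rangle-\tfrac12\langle z,Q_tz\rangle\le\tfrac12\int|u|^2dP_t .$$

Taking the supremum over $z$ gives the range condition and the inequality $\ge$ in (3). Equality is attained by $u=\sigma^*Q_t^+\beta_t$ and $v=0$.

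Since $I_\theta$ is good, it suffices to prove the Laplace principle [14, Chapter 1]. That is, for bounded continuous $F$, we must show

$$\Lambda_\eta:=-\eta\log\mathbb E\,e^{-F(X^\eta)/\eta}\longrightarrow\inf(F+I_\theta).$$

For a progressively measurable control $h=(u,v)$ with $\int_0^T|h|^2dt$ bounded by a constant, consider

$$
\begin{aligned}
dX^h&=(b+\sqrt{1-\theta_\eta}\,\sigma u)\,dt+\sqrt\varepsilon\,\sigma\,dW^1,\\
dY^h&=\delta^{-1}(f+\sqrt{\theta_\eta}\,gv)\,dt+\delta^{-1/2}g\,dW^2 .
\end{aligned}\tag{18}
$$

The coefficients are evaluated at $(X^h_t,Y^h_t,\lambda^\eta_t)$, and the initial value is $(x_0,y_0)$. By Girsanov's theorem, (18) has a unique solution.

We use two standard parts of the Boué–Dupuis representation. First, on any filtered space, Girsanov's theorem and Jensen's inequality give

$$\Lambda_\eta\le\mathbb E\Big[\tfrac12\int_0^T|h|^2dt+F(X^h)\Big].\tag{19}$$

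Second, for each $\iota>0$ there are a constant $M$, independent of $\eta$, and controls with $\int|h|^2dt\le M$ for which the right side is at most $\Lambda_\eta+\iota$ [14, Theorem 3.17].

### 6.2 The bound $\liminf\Lambda_\eta\ge\inf(F+I_\theta)$

Take these nearly optimal controls. Let $P^\eta$ be the image of Lebesgue measure under $t\mapsto(t,Y_t^h,h_t)$. We check the hypotheses of Lemma 4 for $(X^h,P^\eta)$. Theorem 1 gives the convergence of $\lambda^\eta$.

For $V=1+|X^h|^2+a\delta|Y^h|^2$ with $a$ large, (15) and (16) give

$$dV+|Y^h|^qdt\le C(1+|h|^2)V\,dt+d\mathcal M.$$

By (4), $\|X^h\|_\infty$ is bounded in probability and $\mathbb E\int|Y^h|^qdt\le C$. This proves (a), and also (b) if $q>2\alpha$.

In the remaining case, $\theta=0$, $q=2$ and $\gamma=0$. Let $S_N$ be the first time that $|X^h|\geq N$, capped at $T$. Before $S_N$ we have $\|g\|\le C_N$. Apply Itô's formula to $\delta\int_0^{|Y^h|^2}(1-\chi(r/R))\,dr$, and use (15) with $\sqrt{\theta_\eta}\,v$ in place of $v$. This gives

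$$\mathbb E\int_0^{S_N}|Y^h|^2\mathbf 1_{|Y^h|^2\ge2R}\,dt\le C_N\Big(\delta+\theta_\eta M+\mathbb E\int_0^T\mathbf 1_{|Y^h|^2\ge R}\,dt\Big).$$

The last expectation is $O(1/R)$, and $\theta_\eta\to0$. So (b) holds in this case too.

For (c), Itô's formula identifies

$$\Phi_t=\sqrt\varepsilon\int_0^t\sigma\,dW^1,\qquad\Psi_t^\psi=\delta\big(\psi(Y^h_t)-\psi(y_0)\big)-\sqrt\delta\int_0^t\langle\nabla\psi,g\,dW^2\rangle .$$

By (a), the quadratic variations tend to zero in probability, which proves (c).

Thus every subsequential limit $(\varphi,P)$ is a.s. viable. Along a subsequence realizing the lower limit, Fatou's lemma gives

$$\liminf\Lambda_\eta+\iota\ge\mathbb E\Big[\tfrac12\int|h|^2dP+F(\varphi)\Big]\ge\inf(F+I_\theta).$$

Now let $\iota\to0$.

### 6.3 The bound $\limsup\Lambda_\eta\le\inf(F+I_\theta)$

Fix a viable pair $(\varphi,P)$ of cost $J$. By (19), it suffices to construct admissible controls such that

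$$X^h\to\varphi\ \text{ in probability},\qquad\limsup\mathbb E\int_0^T|h_t|^2dt\le2J.\tag{20}$$

Use the notation of Lemma 3, and put $\Pi=dt\,\pi_t(dy)$. Jensen's inequality gives $\int|h(t,y)|^2d\Pi\le2J$. If $\theta=0$, set $v=0$; all terms below involving $G$, $A$ or $w$ are then absent.

Choose the block length and truncation level

$$\ell=T/\lceil\eta^{-1/2}\rceil,\qquad R=\log(1/\eta).$$

We take $\eta$ small enough that $R\ge1$ and $\theta_\eta\ge\theta/2$.

**Step 1: pasting stationary processes.** For each block $[k\ell,(k+1)\ell)$, take the process of Lemma 3(ii) for that block. Run it for time $\ell/\delta$ and speed it up by $1/\delta$. Take the blocks independent.

Concatenation gives a process $(\tau_t,\hat Y_t)$, which may jump between blocks. Concatenating the rescaled noise increments gives a Brownian motion $W^2$, in the filtration that reveals the blocks successively. Add an independent $W^1$.

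A hat on a coefficient denotes evaluation at $(\varphi_{\tau_t},\hat Y_t,\bar\lambda_{\tau_t})$. Put $\hat h_t=(\hat u_t,\hat v_t)=h(\tau_t,\hat Y_t)$ and $w_t=\sqrt\theta\,\hat A_t\hat v_t$. Within each block,

$$d\hat Y=\delta^{-1}(\hat f+\hat Gw)\,dt+\delta^{-1/2}\hat g\,dW^2 .$$

By construction, $|\tau_t-t|\le\ell$, and the image of $dt\otimes\mathbb P$ under $(\tau_t,\hat Y_t)$ is exactly $\Pi$. Moreover, for $H\in L^1(\Pi)$,

$$\mathbb E\sup_t\Big|\int_0^tH(\tau_s,\hat Y_s)\,ds-\int_{s\le t}H\,d\Pi\Big|\to0.\tag{21}$$

Indeed, for bounded $H$ the block integrals are independent, have the correct means, and are $O(\ell)$. Doob's inequality bounds the left side by $O(\sqrt\ell)$. The general case follows by $L^1(\Pi)$ approximation.

In particular,

$$\hat X_t:=x_0+\int_0^t(\hat b+\sqrt{1-\theta}\,\hat\sigma\hat u)\,ds$$

converges to $\varphi$ uniformly in probability. Also $\mathbb P(\int_0^T|\hat h|^2dt\ge2J+1)\to0$.

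**Step 2: bounded forcing.** The process $\hat Y$ need not have $\kappa$-th moments, so we introduce an intermediate process. Put $w^R=w\mathbf 1_{|w|\le R}$, and solve on $[0,T]$

$$dZ=\delta^{-1}\big(f(\varphi_\tau,Z,\bar\lambda_\tau)+\hat Gw^R\big)dt+\delta^{-1/2}g(\varphi_\tau,Z,\bar\lambda_\tau)\,dW^2,\qquad Z_0=y_0 .$$

By (5), $\sup_t\mathbb E|Z_t|^\kappa\le CR^\kappa$. Within each block, (A2) applies with identical parameters and gives

$$\delta\,d|Z-\hat Y|^2\le\big(-\tfrac{K_1}2|Z-\hat Y|^2+C|w-w^R|^2\big)dt+d\mathcal M .$$

Sum over the blocks, keeping the initial term of each. This gives

$$\mathbb E\int_0^T|Z-\hat Y|^2dt\le\frac{C\delta}\ell\Big(R^2+\int|y|^2d\Pi\Big)+C\,\mathbb E\int_0^T|w|^2\mathbf 1_{|w|>R}\,dt\to0.\tag{22}$$

The first term vanishes in the limit because $\delta/\ell=O(\sqrt\eta)$. The second is the tail of a fixed $\Pi$-integrable function.

**Step 3: the control.** With coefficients evaluated at $(X_t,Y_t,\lambda_t^\eta)$, solve from $(x_0,y_0)$

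$$
\begin{aligned}
dX&=(b+\sqrt{1-\theta_\eta}\,\sigma\hat u)\,dt+\sqrt\varepsilon\,\sigma\,dW^1,\\
dY&=\delta^{-1}(f+Gw^R)\,dt+\delta^{-1/2}g\,dW^2 .
\end{aligned}
$$

Krylov's theorem applies, since $G=gA^+$ is locally Lipschitz with linear growth in $x$. Define

$$S=T\wedge\inf\Big\{t:\ |X_t-\varphi_t|+|\hat X_t-\varphi_t|\ge1\ \text{ or }\int_0^t|\hat h|^2ds\ge2J+1\Big\},$$

$$h_t=\mathbf 1_{t<S}\Big(\hat u_t,\ \theta_\eta^{-1/2}A^+(X_t,Y_t,\lambda_t^\eta)\,w_t^R\Big).$$

The pseudo-inverse $A^+$ is bounded and $|w|\le C|\hat v|$. Hence $\int|h|^2dt$ is bounded by a constant. Since $gA^+=G$, the pair $(X,Y)$ coincides with $(X^h,Y^h)$ on $[0,S]$.

Applying (5) to $e^{c't/\delta}|Y_t|^\kappa$ stopped at $S$, with $c'>0$ small, gives $\mathbb E[|Y_t|^\kappa\mathbf 1_{t<S}]\le CR^\kappa$.

**Step 4: tracking.** Put

$$d_t=\mathcal W(\lambda_t^\eta,\bar\lambda_t)+\ell,\qquad\Theta_t=R^2+|Y_t|^\kappa+|Z_t|^\kappa .$$

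The function $d_t$ is deterministic. By (10), $\mathcal W(\lambda_t^\eta,\bar\lambda_{\tau_t})\le Cd_t$. By Theorem 1, $\int_0^Td_t^2\,dt\le C\eta$.

Before $S$ we have $\|G-\hat G\|\le C(|X-\varphi_\tau|+d_t)$. Here it is essential that $G$ does not depend on $y$. Thus (A2) gives

$$\delta\,d|Y-Z|^2\le\Big[-\tfrac{K_1}2|Y-Z|^2+C(1+|\hat h|^2)|X-\varphi_\tau|^2+C\Theta_td_t^2\Big]dt+d\mathcal M .$$

Applying (A1) through the intermediate point $(\varphi_\tau,Z,\bar\lambda_\tau)$ gives

$$|b-\hat b|^2+\|\sigma-\hat\sigma\|^2\le C\big(|X-\varphi_\tau|^2+|Y-Z|^2+|Z-\hat Y|^2+\Theta_td_t^2\big).$$

Itô's formula and Young's inequality show that the drift of $|X-\hat X|^2$ is at most

$$C\Big[(1+|\hat h|^2)|X-\hat X|^2+|b-\hat b|^2+\|\sigma-\hat\sigma\|^2+(\varepsilon+|\theta_\eta-\theta|)\|\hat\sigma\|^2\Big].$$

Let $U=|X-\hat X|^2+a\delta|Y-Z|^2$, with $a$ a large constant. Then $U_0=0$. On $[0,S]$ the last three estimates give

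$$dU+|Y-Z|^2dt\le C\big[(1+|\hat h|^2)U+\mathcal E_t\big]dt+d\mathcal M,$$

where

$$\mathcal E_t=(1+|\hat h|^2)|\hat X-\varphi_\tau|^2+|Z-\hat Y|^2+\Theta_td_t^2+(\varepsilon+|\theta_\eta-\theta|)(1+|\hat Y|^2).$$

We check term by term that $\mathbb E\int_0^S\mathcal E_t\,dt\to0$.

- The variable $\sup_{t<S}|\hat X_t-\varphi_{\tau_t}|$ is bounded and tends to zero in probability, while $\int_0^S|\hat h|^2dt\le2J+1$.
- The second term is handled by (22).
- The third contributes at most $CR^\kappa\eta\to0$.
- The fourth tends to zero because $\int|y|^2d\Pi<\infty$.

By (4), $\sup_{t\le S}|X_t-\hat X_t|\to0$ in probability, and $\mathbb E\int_0^S|Y-Z|^2dt\to0$. With Step 1, this gives $\mathbb P(S<T)\to0$. Therefore $X^h\to\varphi$ in probability.

**Step 5: the cost.** If $\theta=0$, then $|h_t|\le|\hat u_t|$ and (20) follows. Otherwise,

$$|h_t|^2\le|\hat u_t|^2+\frac\theta{\theta_\eta}\big\|A^+(X_t,Y_t,\lambda_t^\eta)\hat A_t\big\|_{\rm op}^2\,|\hat v_t|^2 .$$

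By Steps 2 and 4, the distance from $(X_t,Y_t,\lambda_t^\eta)$ to $(\varphi_{\tau_t},\hat Y_t,\bar\lambda_{\tau_t})$ tends to zero in $dt\otimes\mathbb P$-measure. The latter triple has a distribution independent of $\eta$, so it is tight.

The map $A^+$ is continuous, and $A^+A$ is an orthogonal projection. Hence the operator norm above is bounded and tends to $1$ in measure. The distribution of $|\hat v|^2$ is also independent of $\eta$, so these variables are uniformly integrable. We conclude that

$$\limsup\mathbb E\int_0^T|h_t|^2dt\le\int|h(t,y)|^2d\Pi\le2J .$$

This proves (20), and with it Theorem 2. ∎

## 7. Sharpness

All examples are scalar, with $f=-y$ and $\sigma_0=0$. They all satisfy (A1)–(A4).

**The rates are optimal.** Take $g=\sigma=1$, $\xi=0$ and $\zeta=1$.

- If $b=y$, then $\bar X=0$ and $\mathbb EX_T^2=(\varepsilon+\delta)T+O(\delta^2)$.
- If $b=\int y\,\nu(dy)$, then $\bar X=0$ and $\mathbb EX_T^2=\varepsilon T+\delta^2(1-e^{-T/\delta})^2$.

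**Neither growth condition in Theorem 2 can be deleted.** Take

$$b=0,\qquad\sigma=y,\qquad g=(1+y^2)^{\gamma/2},\qquad x_0=y_0=0,\qquad\varepsilon=\delta^{1-\gamma}.$$

Here $q=2$ and $\alpha=1$. If $\gamma>0$, then $\theta=0$ and only $q\ge2+2\gamma$ fails. If $\gamma=0$, then $\theta=1/2$ and only $q>2\alpha$ fails.

The process $Z_s=Y_{\delta s}$ solves $dZ=-Z\,ds+g(Z)\,dB$. By Itô's formula,

$$B_s=\int_0^{Z_s}\frac{dz}{g(z)}+\int_0^s\Big(\frac{Z_r}{g(Z_r)}+\frac{g'(Z_r)}2\Big)dr .$$

Hence

$$\Big|\int_0^1B_s\,ds\Big|\le C+C\Big(\int_0^1Z_s^2\,ds\Big)^{(1-\gamma)/2}.$$

The integral on the left is Gaussian, so $\mathbb P(\int_0^1Z_s^2\,ds\ge1/\delta)\ge e^{-C/\varepsilon}$. Given $Z$, the variable $X_\delta$ is centered Gaussian with variance $\varepsilon\delta\int_0^1Z_s^2\,ds$. Since $\eta\asymp\varepsilon$, we obtain

$$\mathbb P(|X_\delta-X_0|\ge1)\ge e^{-C/\eta}.$$

Compact sets of paths are equicontinuous, so the sequence is not exponentially tight. It therefore satisfies no LDP in $C([0,T];\mathbb R)$ with speed $1/\eta$ and a good rate function.

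**Condition (R) cannot be deleted when $\theta>0$.** Take $b=y$, $\sigma=0$, $g=\sin y$ and $x_0=y_0=0$. Both growth conditions hold, with $\alpha=\gamma=0$, and $X^\eta\equiv0$.

Let $r=\omega^2$ be a probability density with $\omega\in C_c^\infty(1,2)$. On $\{r>0\}$ put

$$u=0,\qquad v=\frac1{\sqrt\theta\,g}\Big(\frac{(g^2r)'}{2r}+y\Big).$$

Then $v\in L^2(r\,dy)$. Integration by parts shows that $dt\,r(y)\,dy$, with these controls, forms a viable pair with $\varphi_t=t\int y\,r(y)\,dy$. So $I_\theta(\varphi)<\infty$, although a neighborhood of $\varphi$ has probability zero. The conclusion of Theorem 2 fails.
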